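\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}\newtheorem{Remark}[Theorem]{Remark}

\def\CC{{\mathcal{C}}}
\def\CI{{\mathcal{I}}}
\def\CR{{\mathcal{R}}}
\def\m{{\mathfrak{m}}}
\def\Hom{\mathrm{Hom}}
\def\Hombar{\underline{\mathrm{Hom}}}
\def\Endbar{\underline{\mathrm{End}}}
\def\modbar{\underline{\mathrm{mod}}}
\def\Ext{\widehat{\mathrm{Ext}}{}}
\def\Id{\mathrm{Id}}
\def\Ind{\mathrm{Ind}}
\def\Res{\mathrm{Res}}
\def\rad{\mathrm{rad}}
\def\tr{\mathrm{tr}}

\title[Tate duality and the graded center]{Tate duality and the graded center of the
stable category of a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a finite $p$-group of rank at least $2$ and $k$ an algebraically closed field
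of characteristic $p$. Linckelmann and Stancu proved that the graded center of
$\modbar(kP)$ is an extension of Tate cohomology by a nilpotent ideal which has infinite
dimension in all odd degrees, and in all degrees if $p=2$. We give a short proof, in which
the symmetry of Tate duality replaces both almost split sequences and the calculation of
the Heller operator on morphisms. The same method settles the remaining case of even
degrees for odd $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CC$ be a $k$-linear triangulated category with shift functor $\Sigma$. A natural
transformation $\varphi:\Id_\CC\to\Sigma^n$ belongs to $Z^n(\CC)$ if
$\Sigma\varphi=(-1)^n\varphi\Sigma$, and the spaces $Z^n(\CC)$ together form a graded
algebra, the graded center $Z^*(\CC)$. For stable module categories, Kessar and
Linckelmann \cite{KeLi} determined this algebra in the case of Brauer tree algebras, and
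Krause and Ye \cite{KrYe} in the case of truncated polynomial algebras. Linckelmann
\cite{Li1} asked whether $Z^0(\modbar(A))$ has finite dimension for every symmetric
algebra $A$. The negative answer is contained in the main result of Linckelmann and Stancu
\cite[Theorems 1.1 and 1.2]{LS}, of which we give a simpler proof.

\begin{Theorem}[Linckelmann, Stancu]\label{main}
Let $k$ be an algebraically closed field of characteristic $p$, and let $P$ be a finite
$p$-group of rank at least $2$. The homomorphism of graded $k$-algebras
$$Z^*(\modbar(kP))\longrightarrow \hat H^*(P;k),\qquad \varphi\mapsto\varphi_k,$$
is surjective, and its kernel $\CI$ is a nilpotent homogeneous ideal. If $n$ is odd or
$p=2$, then the degree $n$ component of $\CI$ has infinite dimension, at least the
cardinality of $k$.
\end{Theorem}

In \cite{LS}, following \cite[Proposition 1.4]{Li1}, elements of $\CI$ are obtained from
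the almost split sequences ending in certain periodic modules. The main work there is to
check that these elements commute with $\Sigma$. This is done by calculating the Heller
operator on endomorphisms, for modules defined by central elements of $kP$
\cite[Lemma 3.2]{LS}. Passing from a subgroup to the whole group requires in addition that
one follows almost split sequences through induction and adjunction
\cite[Lemmas 2.1--2.4]{LS}. Later work of Carlson and Webb \cite{CW} goes in the converse
direction: under suitable hypotheses, every natural transformation with small support is
of this kind.

We use the same modules as \cite{LS}, but the verification becomes unnecessary. If $M$ is
any periodic indecomposable module, the algebra $\Lambda=\Ext^*_{kP}(M,M)$ has an algebra
homomorphism $\chi:\Lambda\to k$. Tate duality is a \emph{symmetric} form on $\Lambda$.
Since $\chi(fg)=\chi(gf)$, the elements dual to $\chi$ are central in $\Lambda$, exactly as
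in a finite-dimensional symmetric algebra. Apart from a sign, centrality in $\Lambda$ is
the required compatibility with $\Sigma$. Thus we need to know nothing about $M$ except its
period, and it makes no difference whether $Z(P)$ is cyclic. We include a proof of Tate
duality and its symmetry, so that the argument rests only on complete resolutions and the
Krull--Schmidt theorem.

The proof of Theorem \ref{main} is complete at the end of Section \ref{proofmain}. The last
two sections give further applications of the method. The first answers the question in
\cite[Remark 4.1]{LS}; we know of no earlier proof.

\begin{Theorem}\label{even}
In the situation of Theorem \ref{main}, suppose that $p$ is odd. Then each component of
$\CI$ of even degree also has dimension at least the cardinality of $k$. In particular,
$Z^0(\modbar(kP))$ is infinite-dimensional.
\end{Theorem}

The second is a short proof of the supplement \cite[Theorem 1.3]{LS}. An element
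$\varphi$ of degree $n$ in the graded center is called \emph{almost vanishing} if
$\varphi_M\circ f=0$ whenever $M$ is indecomposable and $f:U\to M$ is not a split
epimorphism in the stable category.

\begin{Theorem}[Linckelmann, Stancu]\label{klein}
In the situation of Theorem \ref{main}, suppose that $P$ is a Klein four group. Then all
homogeneous elements of $\CI$ are almost vanishing, and $\CI^2=0$.
\end{Theorem}

\section{Background material}\label{background}

Throughout, $k$ is algebraically closed of characteristic $p$, $P$ is a finite $p$-group,
and $A=kP$. Modules are finitely generated left modules. We write $\Omega=\Sigma^{-1}$ for
the Heller operator. A \emph{shift} of $U$ is a module stably isomorphic to some
$\Sigma^m(U)$.

A \emph{homogeneous morphism} $f:U\to V$ of degree $|f|=m$ is an element of
$\Ext^m_A(U,V)=\Hombar_A(U,\Sigma^m(V))$. Such morphisms are composed by the Yoneda
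product $gf=\Sigma^m(g)\circ f$. The identity of $\Sigma(U)$ defines an invertible morphism
$\Sigma(U)\to U$ of degree $1$, and every homogeneous morphism is a product of these, their
inverses, and a morphism of degree $0$. Hence an element of $Z^n(\modbar(A))$ is the same
as a family of elements $\varphi_U\in\Ext^n_A(U,U)$ satisfying
\begin{equation}\label{central}
\varphi_V f=(-1)^{n|f|}f\varphi_U\qquad\text{for all homogeneous } f:U\to V;
\end{equation}
compare \cite[\S 4]{NS}.

A \emph{complete resolution} of $U$ is an exact complex $X$ of finitely generated free
modules, with differential $\delta$ of degree $1$, together with an identification
$U=\delta(X^0)$. If $Y$ is a complete resolution of $V$, then $\Ext^m_A(U,V)$ is the space
of homotopy classes of maps $f:X\to Y$ of degree $m$ with $\delta f=(-1)^mf\delta$, and the
Yoneda product is composition of maps; see \cite[Theorem 4.4.1]{Buc}.

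The first lemma is Tate duality. Its symmetry is known; see \cite[\S 2]{Li2}, or Van den
Bergh's \cite[Proposition A.5.2]{Boc} for Calabi--Yau categories in general.

\begin{Lemma}\label{tate}
There are linear maps $\tau_U:\Ext^{-1}_A(U,U)\to k$ such that the following hold for all
modules $U$, $V$ and all integers $m$.

\smallskip\noindent (i)
We have $\tau_U(gf)=\tau_V(fg)$ for $f\in\Ext^m_A(U,V)$ and $g\in\Ext^{-m-1}_A(V,U)$.

\smallskip\noindent (ii)
The pairing $(f,g)\mapsto\tau_U(gf)$ between these two spaces is perfect.
\end{Lemma}

\begin{proof}
For an endomorphism of a free module, let $\tr$ denote the coefficient of $1\in P$ in the
sum of the diagonal entries of its matrix. Then $\tr(uv)=\tr(vu)$ for maps between free
modules. For $F$ free, $(u,v)\mapsto\tr(vu)$ is a perfect pairing between $\Hom_A(F,V)$ and
$\Hom_A(V,F)$; indeed, for $F=A$ this is the usual isomorphism
$\Hom_A(V,A)\cong\Hom_k(V,k)$.

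Let $X$, $Y$ be complete resolutions of $U$, $V$. If $h:X\to X$ has degree $-1$ and
$\delta h=-h\delta$, then
$\tr(h\delta|X^i)=\tr(\delta h|X^{i+1})=-\tr(h\delta|X^{i+1})$. Thus
$$\tau_U(h)=(-1)^i\,\tr(h\delta|X^i)$$
is independent of $i$. It is zero if $h=\delta e-e\delta$, since
$\tr(\delta e\delta)=\tr(e\delta^2)=0$, so it depends only on the homotopy class of $h$.
Now (i) is the calculation
$$\tau_U(gf)=(-1)^m\,\tr(g\delta f|X^0)=(-1)^m\,\tr(fg\delta|Y^m)=\tau_V(fg).$$

The spaces in (ii) are finite-dimensional, so by (i) it suffices to show that $f=0$ if
$\tau_U(gf)=0$ for all $g$. Replacing $V$ by a shift, we may assume $m=0$. Consider
$u=f\delta=\delta f:X^0\to V$. Any $v:V\to X^0$ with $\delta v=0$ has its image in
$\delta(X^{-1})=\Omega(U)$, hence extends to a chain map $g:Y\to X$ of degree $-1$, and so
$\tr(vu)=\tau_U(gf)=0$. Thus $u$ is orthogonal to the kernel of $v\mapsto\delta v$. It
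therefore lies in the image of the transposed map; that is, $u=w\delta$ for some
$w:X^1\to V$. Then $f$ agrees with $w$ on $U=\delta(X^0)$, so the map $U\to V$ induced by
$f$ factors through the free module $X^1$.
\end{proof}

The next lemma is the formal part of Theorem \ref{main}. It is \cite[Lemma 2.7]{LS}, the
stable analogue of \cite[Proposition 1.3]{Li1}. Its proof combines the cup product with the
familiar ghost lemma argument.

\begin{Lemma}\label{nilpotent}
Evaluation at $k$ is a surjective homomorphism of graded algebras
$Z^*(\modbar(A))\to\hat H^*(P;k)$. Its kernel $\CI$ satisfies $\CI^\ell=0$, where $\ell$ is
the Loewy length of $A$.
\end{Lemma}

\begin{proof}
Evaluation is multiplicative because $(\varphi\psi)_U=\varphi_U\psi_U$. Represent an
element of $\hat H^n(P;k)$ by an endomorphism $\xi$ of degree $n$ of a complete resolution
$T$ of $k$. Set $\varphi_U=\xi\otimes\Id_U$ on the complete resolution $T\otimes_kU$ of
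$U$. Clearly \eqref{central} holds for morphisms of degree $0$. Tensoring a short exact
sequence of modules with $T$ gives a degreewise split sequence of complexes, of which
$\xi\otimes\Id$ is an endomorphism of degree $n$. Hence $\varphi$ commutes with connecting
morphisms up to the sign $(-1)^n$. This gives \eqref{central} for the invertible morphisms
$\Sigma(U)\to U$, and thus in general. As $\varphi_k=\xi$, evaluation is surjective.

We show by induction that $\CI^r$ vanishes on any module $U$ of Loewy length at most $r$.
For $r=1$, the module $U$ is a direct sum of copies of $k$, and this is clear. For $r>1$,
let $\varphi\in\CI$ and $\psi\in\CI^{r-1}$ be homogeneous. Since $\psi_{\rad(U)}=0$, the
morphism $\psi_U$ annihilates the inclusion $\rad(U)\to U$. By the long exact sequence,
$\psi_U=hq$, where $q:U\to U/\rad(U)$ is the projection and $h$ is homogeneous. Then
$\varphi_U\psi_U=\pm h\,\varphi_{U/\rad(U)}\,q=0$.
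\end{proof}

\section{On periodic modules}\label{periodic}

Let $M$, $N$ be indecomposable nonprojective modules, and let $f:N\to M$ and $g:M\to N$ be
homogeneous. If $fg$ is invertible, then $g(fg)^{-1}f$ is a nonzero idempotent in the local
algebra $\Endbar_A(N)$. In that case $f$ and $g$ are invertible and $N$ is a shift of $M$.
We use this freely. The \emph{period} of $M$, if it exists, is the least $d>0$ with
$\Omega^d(M)\cong M$.

\begin{Proposition}\label{key}
Let $M$ be an indecomposable nonprojective module of period $d$. Let $n$ be an integer such
that $d$ divides $n+1$ and $(-1)^{nd}=1$ in $k$. Then there is
$\varphi\in Z^n(\modbar(A))$ such that $\varphi_M\neq0$, and $\varphi_N=0$ for every
indecomposable module $N$ which is not a shift of $M$.
\end{Proposition}

\begin{proof}
Set $\Lambda=\Ext^*_A(M,M)$ and choose an invertible $\alpha\in\Lambda^d$. The algebra
$\Lambda^0$ is local with residue field $k$, so the noninvertible elements of
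$\Lambda^{jd}=\alpha^j\Lambda^0$ form a hyperplane. In degrees not divisible by $d$ there
are no invertible elements. Hence the noninvertible homogeneous elements span an ideal with
quotient $k[\alpha,\alpha^{-1}]$. Let $\chi:\Lambda\to k$ be the algebra homomorphism which
annihilates this ideal and sends $\alpha$ to $1$. By Lemma \ref{tate} there is
$\zeta\in\Lambda^n$ with
$$\tau_M(\zeta h)=\tau_M(h\zeta)=\chi(h)\qquad\text{for all } h\in\Lambda^{-n-1}.$$
It is nonzero because $\Lambda^{-n-1}$ contains a power of $\alpha$.

Let $N$ be indecomposable and nonprojective. For $f:N\to M$ and $g:M\to N$ with
$|f|+|g|=-n-1$ we have
$$\tau_M(\zeta fg)=\tau_M(fg\zeta)=\chi(fg).$$
If $f$ is not invertible, this is zero for all $g$, so $\zeta f=0$ by duality. Likewise
$g\zeta=0$ if $g$ is not invertible. For $N=M$ we also have
$$\tau_M(f\zeta g)=\tau_M(\zeta gf)=\chi(gf)=\chi(fg)=\tau_M(\zeta fg),$$
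whence $\zeta f=f\zeta$ for all homogeneous $f\in\Lambda$. Both sides vanish unless $f$ is
invertible, and then $d$ divides $|f|$, so that $(-1)^{n|f|}=1$.

Choose a set $\CR$, containing $M$, of representatives of the indecomposable nonprojective
modules up to shift. Set $\zeta_M=\zeta$, and $\zeta_N=0$ for the other $N\in\CR$. We have
just shown that this family satisfies \eqref{central} for morphisms between members of
$\CR$. It remains to extend it additively. Any module $U$ is stably a finite direct sum of
shifts of modules $N_i\in\CR$. Thus $\Id_U=\sum_i\iota_i\pi_i$ for some $\iota_i:N_i\to U$
and $\pi_i:U\to N_i$ of opposite degrees, and we set
$$\varphi_U=\sum_i(-1)^{n|\iota_i|}\,\iota_i\zeta_{N_i}\pi_i .$$
Let $f:U\to V$ be homogeneous, and let $\Id_V=\sum_j\iota'_j\pi'_j$ be the decomposition
chosen for $V$. Applying \eqref{central} to the morphisms $\pi'_jf\iota_i:N_i\to N'_j$
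gives
$$\varphi_Vf=\sum_{i,j}(-1)^{n|\iota'_j|}\,\iota'_j\zeta_{N'_j}(\pi'_jf\iota_i)\pi_i
=(-1)^{n|f|}f\varphi_U .$$
The case $f=\Id_U$ shows that $\varphi_U$ is independent of the decomposition. Hence
$\varphi_N=\zeta_N$ for $N\in\CR$, and $\varphi$ has the stated properties.
\end{proof}

\begin{Remark}
Dualising a linear form which annihilates the radical of an endomorphism algebra is the
classical construction of almost split sequences, due to Auslander and Reiten \cite{AR}.
So the elements above are the almost vanishing elements of \cite{Li1, LS}. What we gain by
working with the whole graded algebra $\Lambda$ is the equation
$\zeta\alpha=\alpha\zeta$. This equation also explains the sign condition: if $p$ and $nd$
are odd, it contradicts \eqref{central}, and $\zeta$ does not extend to the graded center.
\end{Remark}

Suppose now that $P$ has rank at least $2$. Fix any elementary abelian subgroup
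$E=\langle s\rangle\times\langle t\rangle$ of order $p^2$. Set $a=s-1$, $b=t-1$, and
$x_\lambda=a+\lambda b$ for $\lambda\in k$. For each $\lambda$ we have
$kE=k[x_\lambda,b]/(x_\lambda^p,b^p)$. The following modules, and the way of counting them,
come from \cite[\S 3]{LS}.

\begin{Lemma}\label{modules}
For $\lambda\in k$ set $M_\lambda=A/Ax_\lambda$.

\smallskip\noindent (i)
The module $M_\lambda$ is indecomposable, nonprojective, and not a shift of $k$. Its period
is $1$ if $p=2$, and $2$ if $p$ is odd.

\smallskip\noindent (ii)
Any given module is isomorphic to $M_\lambda$ for only finitely many $\lambda$.
\end{Lemma}

\begin{proof}
Write $x=x_\lambda$. As $A$ is free as a right module over $k[x]/(x^p)$, we have
$\Omega(M_\lambda)\cong Ax$ and $\Omega(Ax)\cong Ax^{p-1}\cong M_\lambda$. The modules
$M_\lambda$ and $Ax$ are proper nonzero quotients of the local algebra $A$, hence
indecomposable and nonprojective. They are isomorphic if $p=2$. Their dimensions $|P|/p$
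and $(p-1)|P|/p$ exceed $1$, and are different if $p$ is odd. This proves (i).

We have $M_\lambda\cong\Ind_E^P(kE/(x_\lambda))$, so the indecomposable $kE$-module
$kE/(x_\lambda)$ is a direct summand of $\Res^P_E(M_\lambda)$. These $kE$-modules have
distinct annihilators, since an ideal containing two of the $x_\lambda$ contains $a$ and
$b$ and cannot have codimension $p$. The Krull--Schmidt theorem gives (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

By Lemma \ref{nilpotent}, only the statement on dimensions remains to be proved. Each
$M_\lambda$ has at most two shifts up to stable isomorphism. Since $k$ is infinite, Lemma
\ref{modules} yields a subset $S\subseteq k$ of the same cardinality as $k$ such that no
two of the $M_\lambda$ with $\lambda\in S$ are shifts of each other.

Proposition \ref{key} applies to these modules, with $d=1$ and any $n$ if $p=2$, and with
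$d=2$ and any odd $n$ if $p$ is odd. For each $\lambda\in S$ it gives an element of
$Z^n(\modbar(A))$ which is nonzero at $M_\lambda$, zero at $M_\mu$ for all other
$\mu\in S$, and zero at $k$. These elements lie in $\CI$ and are linearly independent.
\qed

\section{Proof of Theorem \ref{even}}

Let $p$ be odd. In even degrees, Proposition \ref{key} applies to modules of period $1$.
Benson observed that such modules exist for odd $p$; see \cite[Remark 4.1]{LS}. We obtain
a family of them from the standard $2\times2$ matrix factorisation of $x^p+y^2$, in the
sense of Eisenbud \cite{Eis}. Keep the notation preceding Lemma \ref{modules}, and set
$R=kE$, $\m=(a,b)$ and $y=b^{p-1}$.

\begin{Lemma}\label{periodone}
For $\lambda\in k$ let $N_\lambda$ be the cokernel of
$$D_\lambda=\begin{pmatrix} y & x_\lambda\\ x_\lambda^{p-1} & -y\end{pmatrix}
:R^2\longrightarrow R^2 .$$
The $R$-modules $N_\lambda$ are indecomposable, nonprojective, of period $1$, and pairwise
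nonisomorphic.
\end{Lemma}

\begin{proof}
Write $x$, $D$, $N$ for $x_\lambda$, $D_\lambda$, $N_\lambda$. We have
$D^2=(x^p+y^2)\Id=0$. Filter the complex with all terms $R^2$ and all differentials $D$ by
the powers of $b$. Each layer has terms $(k[x]/(x^p))^2$ and differential
$\left(\begin{smallmatrix}0&x\\x^{p-1}&0\end{smallmatrix}\right)$, and is exact. So the
complex is exact, which gives $\Omega(N)\cong N$ and $\dim_k(N)=\dim_k(R)$. Since
$N/\m N=k^2$, the module $N$ is not free, hence not projective.

An endomorphism of $N$ lifts to a matrix $F$ over $R$ such that $FD=DG$ for some matrix
$G$. Let $K$ be the ideal $(x,y)$. Then $\m K=(x^2,xb)$ contains $x^{p-1}$, and the images
of $x$, $y$ form a basis of $K/\m K$. Modulo $\m K$ we have $D\equiv xe+yh$, where
$e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$h=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. The reductions of $F$ and
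$G$ modulo $\m$ therefore satisfy $\bar Fe=e\bar G$ and $\bar Fh=h\bar G$. It follows that
$\bar F$ commutes with $eh^{-1}=-e$, and so $\bar F\in k\,\Id+ke$. An idempotent
endomorphism of $N$ thus induces $0$ or $\Id$ on $N/\m N$. By Nakayama's lemma, $N$ is
indecomposable.

Similarly, an isomorphism $N_\lambda\cong N_\mu$ gives $FD_\lambda=D_\mu G$ with $F$
invertible. Then $x_\lambda\in(x_\mu,y)\subseteq kx_\mu+\m^2$, which forces $\lambda=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
We use Green's theorem \cite{Gre}: over an algebraically closed field of characteristic
$p$, induction from a subgroup of a finite $p$-group preserves indecomposability. Thus the
modules $\Ind_E^P(N_\lambda)$ are indecomposable. The restriction of $\Ind_E^P(N_\lambda)$
to $E$ has $N_\lambda$ as a direct summand. Hence these modules are nonprojective and
different from $k$, and each isomorphism class occurs only finitely often among them. They
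have period $1$, because induction is exact and preserves free modules. For any even $n$
we apply Proposition \ref{key} with $d=1$, and conclude as in Section \ref{proofmain}.
\end{proof}

\section{Proof of Theorem \ref{klein}}

Let $P=E$ be a Klein four group. We need one consequence of the classification of
$A$-modules \cite[Theorem 4.3.3]{Ben}: an indecomposable nonprojective module which is not
a shift of $k$ has period $1$. Indeed, by the classification such a module has dimension
$2r$ and is the cokernel of $aB+bC:A^r\to A^r$, where one of the scalar matrices $B$, $C$
is the identity and the other is a Jordan block. This map has square zero, so its kernel
equals its image by a dimension count.

Let $\varphi\in\CI$ have degree $n$. We claim that
\begin{equation}\label{vanish}
\tau_M(\varphi_Mh)=0
\end{equation}
for every indecomposable nonprojective $M$ and every noninvertible
$h\in\Ext_A^{-n-1}(M,M)$. We use induction on $\dim_k(M)$. If $M$ is a shift of $k$, then
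$\varphi_M=0$. Otherwise $M$ has period $1$, so $h$ is the product of an invertible
homogeneous morphism and the class of a noninvertible module endomorphism of $M$.
Decomposing the image of that endomorphism, we write $h=\sum_if_ig_i$. Here $g_i:M\to N_i$
has degree $0$, the morphism $f_i:N_i\to M$ has degree $-n-1$, and $N_i$ is indecomposable,
nonprojective and of smaller dimension than $M$. As $N_i$ is not a shift of $M$, the product
$g_if_i$ is not invertible. Hence
$$\tau_M(\varphi_Mf_ig_i)=\tau_{N_i}(g_i\varphi_Mf_i)=\tau_{N_i}(\varphi_{N_i}g_if_i)=0$$
by induction, which proves \eqref{vanish}.

If a homogeneous morphism $f:U\to M$ has no right inverse, then $fg$ is noninvertible for
all homogeneous $g:M\to U$. So $\varphi_Mf=0$, by \eqref{vanish} and Lemma \ref{tate}.
Taking $f$ of degree $0$ shows that $\varphi$ is almost vanishing. For homogeneous
$\psi\in\CI$ we may also take $f=\psi_M$, which is nilpotent by Lemma \ref{nilpotent}.
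This gives $\CI^2=0$.
\qed

\end{document}
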